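\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{blank}[theorem]{}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\JW}{{}^JW}
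\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\amp}{amp}

\begin{document}

\title{The generic Ekedahl-Oort type of a Newton stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Ekedahl-Oort type of the generic point of every irreducible component of every Newton stratum, for Shimura varieties of Hodge type with hyperspecial level at an odd prime. The answer is a formula in the finite Weyl group. It extends Oort's theorem that the generic $a$-number of a Newton stratum in the Siegel case is at most one. We also compute the dimension of each intersection of a Newton stratum with an Ekedahl-Oort stratum. As an application, we find the generic $a$-numbers of the components of the supersingular locus for unitary groups of arbitrary signature at an inert prime.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Shimura variety of Hodge type whose level is hyperspecial at a prime $p>2$ and sufficiently small away from $p$. Let $\calS$ be the special fiber over $k=\overline{\mathbb{F}}_p$ of its integral canonical model (\cite{Ki}). Each point of $\calS$ carries a $p$-divisible group with tensors. Its isogeny class defines the Newton strata $\calN^b$, and its $p$-torsion defines the Ekedahl-Oort strata $\calS^w$. An irreducible component of a stratum of either kind is generically contained in one stratum of the other kind. The generic Newton class of an Ekedahl-Oort stratum was found by Harashita (\cite{Har}) in the Siegel case and by Viehmann (\cite{Vi}) in general. We are concerned with the opposite problem: given an irreducible component of $\calN^b$, find its \emph{generic type}, that is, the $w$ for which $\calS^w$ contains its generic point.

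For principally polarized abelian varieties the answer is classical. Using their purity theorem with de Jong (\cite{dJO}), Oort proved that the generic $a$-number is at most one (\cite{Oo}). Together with the $p$-rank this fixes the Ekedahl-Oort type, and it is a main step in his proof of Grothendieck's conjecture on Newton polygons.

For other groups the components of one Newton stratum can have different generic types, and the answer has been known in special situations. The $\mu$-ordinary stratum equals the open Ekedahl-Oort stratum by Moonen (\cite{Mo}) and Wortmann (\cite{Wo}). G\"ortz, He and Nie (\cite{GHN}) classified the data for which all Newton strata are unions of Ekedahl-Oort strata. The work of He, Nie and Yu (\cite{HNY}) produces components whose generic type has a finite Coxeter part. There are explicit descriptions for Hilbert modular varieties (\cite{TX}) and for the supersingular locus in signature $(2,n-2)$ (\cite{FI}, \cite{Sh1}). The related question of which strata meet is studied in \cite{Zi}, \cite{ABF}, \cite{Mu} and \cite{Sh2}. For any one group, the algorithms of \cite{GHKR} and \cite{He2} in the affine Weyl group compute $\dim(\calN^b\cap\calS^w)$, so that the set of generic types can be found by testing every $w$. They do not give a formula for the type of a given component.

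In this article we prove such a formula for all components of all Newton strata.\\

We now describe the result. Let $G$ be the reductive group over $\Zp$ given by the Shimura datum, with Borel pair $(B,T)$, Weyl group $W$ and Frobenius $\sigma$, and let $\mu$ be the dominant minuscule cocharacter which gives the Hodge type of the Dieudonn\'e modules. The Ekedahl-Oort strata are indexed by the set $\JW$ of shortest representatives of $W_J\backslash W$, where $J$ is the type of $\sigma^{-1}(\mu)$. Let $w_0\in W$ and $w_{0,J}\in W_J$ be the longest elements, and put
\[
  z:=w_0\sigma(w_{0,J}),\qquad \psi(u):=z\sigma(u)z^{-1}\quad(u\in W_J).
\]
Write $*$ for the Demazure product. If we iterate the map
\[
  W\longrightarrow W,\qquad uw\longmapsto w*\psi(u)\qquad(u\in W_J,\ w\in\JW),
\]
starting from $x\in W$, then the factor in $\JW$ becomes constant (Lemma \ref{IterLem}). We call its final value $\pi(x)$.

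Let $b\in B(G,\mu)$ have dominant Newton point $\nu$. We represent $b$ by a superbasic element $\tau=p^{\eta_0}\dot v$ of length zero in a standard Levi subgroup $M$ (Lemma \ref{LeviLem}), and consider the finite set of weights
\[
  \calE:=\{\eta\in W\mu\mid \eta-\eta_0\in(v\sigma-1)X_*(T)\}.
\]
For $\eta\in\calE$ solve the linear equation $(v\sigma-1)\xi=\eta-\nu$ over $\bbQ$, and let $\epsilon\in W_M$ be the element for which $\epsilon^{-1}\xi$ is $M$-dominant. Let $y\in W$ be the shortest element with $y\mu=\epsilon^{-1}\eta$, and let $y':=\sigma(\epsilon)^{-1}v^{-1}\epsilon y$. With $\rho$ the half sum of the positive roots, define
\begin{equation}\label{MainDef}
  d(\eta):=\langle\rho,\mu-y'\mu\rangle,\qquad
  w_\eta:=\pi\big(\sigma^{-1}(y')^{-1}*(yz^{-1})\big).
\end{equation}

\begin{theorem}\label{MainThm1}
The generic types of the irreducible components of $\calN^b$ are exactly the elements $w_\eta$, where $\eta$ runs over the elements of $\calE$ at which $d$ is maximal.
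\end{theorem}

Theorem \ref{CompThm} says which $\eta$ belongs to a given component. If $b$ has a representative in $T$, then $y'=y$ and $d$ is constant, so that every $\eta\in\calE$ contributes.

The proof also describes the non-generic types. To a word $\bfs$ in the simple reflections and an element $w\in\JW$ we attach a number $\delta(\bfs,w)\in\bbZ_{\ge0}\cup\{\infty\}$, which is computed recursively by the four rules of Proposition \ref{RulesProp}. Let $\bfs_\eta$ be a reduced word for $\sigma^{-1}(y')^{-1}$ followed by a reduced word for $yz^{-1}$.

\begin{theorem}\label{MainThm2}
For all $b\in B(G,\mu)$ and $w\in\JW$ we have
\[
  \dim(\calN^b\cap\calS^w)=\langle2\rho,\nu\rangle+\max_{\eta\in\calE}\big(d(\eta)-\delta(\bfs_\eta,w)\big),
\]
where the empty set has dimension $-\infty$.
\end{theorem}

Formula \eqref{MainDef} can be evaluated in families of unbounded rank. For unitary groups it expresses the generic $a$-number of every component by lattice paths (Proposition \ref{aProp}). The outcome for the supersingular locus shows how far Oort's theorem is from the general picture.

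\begin{theorem}\label{MainThm3}
Let $\calS$ belong to a unitary similitude group of signature $(m,n-m)$, $1\le m\le n/2$, for an imaginary quadratic field in which $p$ is inert. The generic $a$-numbers of the irreducible components of the supersingular locus are exactly the integers
\[
  n-2m+2h,\qquad 0\le h\le\lfloor m/2\rfloor,
\]
where the value $0$, if it occurs, is to be replaced by $2$.
\end{theorem}

Following Viehmann-Wedhorn (\cite{VW}) and Wortmann (\cite{Wo}), we read off both stratifications from the integral $\sigma$-conjugacy class of the Frobenius of the Dieudonn\'e module. The product structure of Newton strata then leaves us with a question on an affine Deligne-Lusztig variety. We cut this variety into pieces by the semi-infinite orbits used in \cite{GHKR}. These pieces generalize the semimodule strata of \cite{dJO}, and such decompositions are the basis of the classification of irreducible components in \cite{XZ}, \cite{HV} and \cite{Ni}. The point which we add is that the Ekedahl-Oort types on each piece are distributed exactly as the zip orbits on a product of two Bruhat cells of $G(k)$. The latter are accessible by the method of partial conjugation (\cite{He1}, see also \cite{EG} for the Siegel case), which we work out in Section \ref{ZipSec}.

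In Section \ref{CompSec} we deduce the three theorems from the statement on the pieces, Proposition \ref{PieceProp}. Its proof occupies Section \ref{GroupSec} and applies to every minuscule cocharacter of an unramified group.

\section{General notations and conventions}

\begin{blank}\label{DimPrep}
Let $\calO=W(k)$ and $L=\calO[1/p]$, with Frobenius $\sigma$. We identify varieties and perfect varieties over $k$ with their sets of $k$-points. The codimension of a constructible subset $Z\subseteq Y$ means $\dim Y-\dim Z$, and it is $\infty$ if $Z$ is empty. If $f\colon Y'\to Y$ is surjective and all its fibers have the same dimension, then $f^{-1}(Z)\subseteq Y'$ and $Z\subseteq Y$ have the same codimension. This applies in particular to an equivariant map onto a homogeneous space.
\end{blank}

\begin{blank}\label{GroupPrep}
Let $G$ be a connected reductive group over $\Zp$ with a Borel pair $(B,T)$ over $\Zp$. We denote by $\Phi\supset\Phi^+$ the roots and the positive roots, by $U_\alpha$ the root groups, and by $(W,S)$ the Weyl group. Put $K:=G(\calO)$, let $g\mapsto\bar g$ be the reduction $K\to G(k)$, and let $K_1$ be its kernel. We also write $B$ for $B(k)$. For $x\in W$ the symbol $\dot x$ denotes a lift to $K$, or the reduction of this lift. For $\lambda\in X_*(T)$ let $p^\lambda:=\lambda(p)$.

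The Demazure product is the associative product on $W$ for which $x*s$ is the larger of $x$ and $xs$, for $s\in S$. For $x\in W$ let $\supp(x)\subseteq S$ be the set of letters in a reduced word for $x$.
\end{blank}

\begin{blank}\label{ZipPrep}
Fix a dominant minuscule $\mu\in X_*(T)$ with centralizer $M_\mu\subseteq G_k$, and let $J$, $z$ and $\psi$ be as in the introduction. Every $x\in W$ is uniquely of the form $uw$ with $u\in W_J$ and $w\in\JW$. Here $\ell(x)=\ell(u)+\ell(w)$, and the map $x\mapsto w$ preserves the Bruhat order.

The element $z$ sends the simple roots of $M_\mu$ to simple roots, so $\psi(J)\subseteq S$. Let $P,Q\subseteq G_k$ be the standard parabolic subgroups of types $J$ and $\psi(J)$, with standard Levi subgroups $M_P$ and $M_Q$. The isogeny $\psi\colon M_P\to M_Q$, $g\mapsto\dot z\sigma(g)\dot z^{-1}$, satisfies
\begin{equation}\label{BorelEq}
  \psi(B\cap M_P)=\dot z(B\cap M_\mu)\dot z^{-1}=B\cap M_Q.
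\end{equation}
The zip group $E$ consists of the pairs $(g_1,g_2)\in P\times Q$ such that $\psi$ maps the Levi component of $g_1$ to that of $g_2$. It acts on $G(k)$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. The orbits $O^w:=E\cdot\dot w$ satisfy
\begin{equation}\label{OrbitEq}
  G(k)=\bigsqcup_{w\in\JW}O^w,\qquad BwB\subseteq O^w\quad\text{for }w\in\JW,
\end{equation}
see (\cite{PWZ}, \S5, \S7) or (\cite{Vi}, Thm.~1.1).
\end{blank}

\section{Stratifications of the special fiber}

We collect the facts on $\calS$ which we need. The cocharacter $\mu$ is normalized as in (\cite{Wo}, \S5).

\subsection{The Ekedahl-Oort stratification}

\begin{definition}\label{TypeDef}
An element $h_1p^\mu h_2$ with $h_1,h_2\in K$ has \emph{type} $w\in\JW$ if
\[
  \sigma^{-1}(\bar h_2)\,\bar h_1\,\dot z^{-1}\in O^w.
\]
\end{definition}

\begin{proposition}[\cite{Wo}, \S5.1, \S6.1]\label{TypeProp}
\leavevmode
\begin{enumerate}[(i)]
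\item The type of an element of $Kp^\mu K$ is well defined. It is invariant under $\sigma$-conjugation by $K$ and under multiplication by $K_1$ on either side.
\item The Dieudonn\'e module with tensors at a point of $\calS(k)$ has Frobenius $g\sigma$ for an element $g\in Kp^\mu K$, unique up to $\sigma$-conjugation by $K$. The point lies in $\calS^w$ if and only if $g$ has type $w$, and it lies in $\calN^b$ if and only if $g\in b$.
\end{enumerate}
\end{proposition}

Our orbits differ from those in \cite{Wo} by right translation by $\dot z^{-1}$. Part (i) is group theoretic and holds for all $(G,\mu)$ as in \ref{ZipPrep}, compare (\cite{Vi}, Thm.~1.1).

\subsection{The Newton stratification}

Let $B(G,\mu)$ be the set of $\sigma$-conjugacy classes in $G(L)$ which meet $Kp^\mu K$. Let $b\in B(G,\mu)$, with dominant Newton point $\nu$, and let $\tau\in b$. The affine Deligne-Lusztig variety
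\[
  X:=\{gK\in G(L)/K\mid g^{-1}\tau\sigma(g)\in Kp^\mu K\}
\]
is a perfect scheme, locally perfectly of finite type, in the Witt vector affine Grassmannian (\cite{Zhu}). By the type of $gK\in X$ we mean the type of $g^{-1}\tau\sigma(g)$.

\begin{theorem}\label{ProductThm}
\leavevmode
\begin{enumerate}[(i)]
\item The stratum $\calN^b$ is nonempty \textup{(\cite{KMS})} and equidimensional \textup{(\cite{Ha1})}. Its central leaves are smooth of pure dimension $\langle2\rho,\nu\rangle$ \textup{(\cite{Ha1}, \cite{Ha2})}.
\item \textup{(\cite{Ha2}, together with \cite{Zhu}, \S3.)} There are a pro-finite \'etale cover $\mathrm{Ig}$ of the perfection of a central leaf and a surjective pro-\'etale morphism
\[
  \mathrm{Ig}\times X\longrightarrow(\calN^b)^{\mathrm{perf}}
\]
such that the Dieudonn\'e module at the image of $(i,gK)$ is given by $g^{-1}\tau\sigma(g)$.
\end{enumerate}
\end{theorem}

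A surjective pro-\'etale morphism preserves dimensions, and it maps the generic points of the source onto those of the target. With Proposition \ref{TypeProp} we obtain:

\begin{corollary}\label{ProductCor}
The scheme $X$ is equidimensional. Every irreducible component of $\calN^b$ is dominated by a component of $\mathrm{Ig}\times Z$ for an irreducible component $Z$ of $X$, and it has the same generic type as $Z$. Every $Z$ occurs in this way. Moreover
\[
  \dim(\calN^b\cap\calS^w)=\langle2\rho,\nu\rangle+\dim\{gK\in X\text{ of type }w\}.
\]
\end{corollary}

\section{Bruhat cells and zip orbits}\label{ZipSec}

\begin{definition}
An element $uw\in W$, with $u\in W_J$ and $w\in\JW$, is \emph{terminal} if there is a set $J'$ with $\supp(u)\subseteq J'\subseteq J$ and $w\psi(J')w^{-1}=J'$.
\end{definition}

\begin{lemma}\label{IterLem}
For $x\in W$ define $x_i=u_iw_i$, with $u_i\in W_J$ and $w_i\in\JW$, by $x_0=x$ and $x_{i+1}=w_i*\psi(u_i)$. For large $i$ the element $x_i$ is terminal and $w_i=:\pi(x)$ is independent of $i$.
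\end{lemma}

\begin{proof}
We have $\ell(x_{i+1})\le\ell(x_i)$. From $w_i\le x_{i+1}$ we get $w_i\le w_{i+1}$. So there is an $i_0$ such that $\ell(x_i)$ and $w_i=w$ are constant for $i\ge i_0$.

Let $i\ge i_0$, and let $u_i=s_1\cdots s_r$ be reduced. Then $x_{i+1}=w\psi(u_i)$ and the lengths add. Hence $w\le w\psi(s_1\cdots s_j)\le x_{i+1}$, and so $w\psi(s_1\cdots s_j)\in W_Jw$ for all $j$. It follows that $t_j:=w\psi(s_j)w^{-1}$ lies in $W_J$. Since $\ell(t_j)+\ell(w)=\ell(w\psi(s_j))\le\ell(w)+1$, we have $t_j\in J$. Now $u_{i+1}=t_1\cdots t_r$ has length $r$, so $\supp(u_{i+1})=w\psi(\supp(u_i))w^{-1}$. The finite set $J':=\bigcup_{i\ge i_0}\supp(u_i)$ is therefore mapped into itself, and thus onto itself, by $s\mapsto w\psi(s)w^{-1}$.
\end{proof}

\begin{definition}
For a word $\bfs=(s_1,\dots,s_r)$ in $S$ and $w\in\JW$, let $\delta(\bfs,w)$ be the codimension of the preimage of $O^w$ under the multiplication map
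\[
  B\times Bs_1B\times\dots\times Bs_rB\longrightarrow G(k).
\]
\end{definition}

By \ref{DimPrep}, further factors $B$ may be inserted anywhere in this product without changing $\delta$, and the first factor may be omitted if $r>0$.

\begin{proposition}\label{RulesProp}
Let $\bfa,\bfb$ be words and let $w\in\JW$.
\begin{enumerate}[(i)]
\item The number $\delta(\bfs,w)$ does not change if a reduced segment of $\bfs$ is replaced by another reduced word for the same element.
\item For $s\in S$ we have $\delta(\bfa ss\bfb,w)=\min\{\delta(\bfa s\bfb,w),\ 1+\delta(\bfa\bfb,w)\}$.
\item For $s\in J$ we have $\delta(s\bfa,w)=\delta(\bfa\psi(s),w)$.
\item If $\bfs$ is a reduced word for a terminal element $x$, then $\delta(\bfs,w)=0$ if $x\in W_Jw$, and $\delta(\bfs,w)=\infty$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The product of the cells of a reduced word for $x$ maps $B\times B$-equivariantly onto $BxB$. By \ref{DimPrep} we may replace it by $BxB$.

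(ii) The multiplication $BsB\times BsB\to BsB\sqcup B$ is surjective and $B\times B$-equivariant. The preimage of $BsB$ is open, and the preimage of $B$ has codimension one. We apply \ref{DimPrep} to these two parts.

(iii) Let $E_s:=E\cap(BsB\times B\psi(s)B)$. By \eqref{BorelEq} the two projections of $E_s$ are surjective, and their fibers are cosets of the unipotent radicals of $Q$ and $P$. For $(g_1,g_2)\in E_s$ and $g\in G(k)$ the elements $g_1g$ and $gg_2$ lie in one $E$-orbit. So the two loci in question have the same pullback to the product of $E_s$ with the cells of $\bfa$.

(iv) Let $x=uw$ with $J'$ as in the definition. We have to show that $BxB\subseteq O^w$. Let $M'U'$ be the Levi decomposition of the standard parabolic subgroup of type $J'$. By \eqref{BorelEq} every element of $B$ is the second entry of a pair in $E\cap(B\times B)$. So each element of $BxB$ is equivalent under $E$ to an element of $B\dot u\dot w$, which we write as $n'm'\dot w$ with $n'\in U'$ and $m'\in M'$. The map $g\mapsto\dot w\psi(g)\dot w^{-1}$ is the restriction to $M'$ of an inner twist of the Frobenius of $G_k$, and it preserves $M'$. By Lang's theorem there is a $g\in M'$ with $gm'\dot w\psi(g)^{-1}=\dot w$. Then
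\[
  (g,\psi(g))\cdot n'm'\dot w=(gn'g^{-1})\dot w\in B\dot w,
\]
which lies in $O^w$ by \eqref{OrbitEq}.
\end{proof}

\begin{corollary}\label{GenericCor}
The rules (i)--(iv) determine $\delta$. If $x$ is the Demazure product of the letters of $\bfs$, then $\delta(\bfs,w)=0$ if and only if $w=\pi(x)$.
\end{corollary}

\begin{proof}
If $\bfs$ is not reduced, let $\bfa s$ be its shortest non-reduced initial segment. By (i) we may replace $\bfa$ by a reduced word ending in $s$, and then (ii) leads to shorter words. Only the first term in (ii) can vanish, and it belongs to a word with the same Demazure product. So the vanishing of $\delta(\bfs,w)$ depends only on $x$.

For a reduced word use the notation of Lemma \ref{IterLem}. By (i) and (iii) we can pass from a reduced word for $x_i$ to a reduced word for $w_i$ followed by one for $\psi(u_i)$. This word has the same length, and its Demazure product is $x_{i+1}$. Repeating this, we reach a non-reduced word or a terminal element, which proves the first claim by induction on the length. We also see that the vanishing condition is the same for all $x_i$, so the second claim follows from (iv).
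\end{proof}

\section{Comparing the stratifications}\label{CompSec}

\subsection{The pieces of an affine Deligne-Lusztig variety}

Fix $b\in B(G,\mu)$ with dominant Newton point $\nu$. Standard Levi subgroups $M$ are now understood to be defined over $\Zp$. We write $MN$ for the corresponding standard parabolic subgroup, $\Phi_M$ and $\Phi_N$ for the sets of roots, and $I_M\subseteq M(\calO)$ for the preimage of $B\cap M$.

\begin{lemma}\label{LeviLem}
There are a standard Levi subgroup $M$ and an element $\tau=p^{\eta_0}\dot v\in b$, with $\eta_0\in X_*(T)$ and $v\in W_M$, such that:
\begin{enumerate}[(a)]
\item $\tau$ normalizes $I_M$,
\item the average of $\eta_0$ under the powers of $v\sigma$ is $\nu$,
\item every vector in $X_*(T)_\bbQ$ which is fixed by $v\sigma$ is central in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Ko} the class $b$ has a basic representative with Newton point $\nu$ in the centralizer of $\nu$. Let $M$ be minimal among the standard Levi subgroups which contain such a representative. Every basic class of $M$ contains a lift of a length zero element of its extended affine Weyl group. This gives (a) and (b).

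Let $\xi$ be fixed by $v\sigma$, and choose $u\in W_M$ such that $u\xi$ is $M$-dominant. Then $\sigma(u\xi)$ is $M$-dominant and lies in $W_M\xi$, so it equals $u\xi$. Hence $uv\sigma(u)^{-1}$ fixes $u\xi$. The centralizer of $u\xi$ in $M$ is thus a standard Levi subgroup which contains $\dot u\tau\sigma(\dot u)^{-1}$, and this element has Newton point $\nu$. By minimality the centralizer is $M$.
\end{proof}

From now on $(M,\tau)$ is any pair with these three properties.

\begin{construction}\label{EtaConstr}
For $\lambda\in X_*(T)$ put $\eta=\eta(\lambda):=\eta_0+(v\sigma-1)\lambda$, so that
\[
  p^{-\lambda}\tau\sigma(p^\lambda)=p^\eta\dot v.
\]
The set $\calE$ consists of those $\eta(\lambda)$ which lie in $W\mu$.

By (b) there is a $\xi_0\in X_*(T)_\bbQ$ with $(v\sigma-1)\xi_0=\eta_0-\nu$. By (c) it is, modulo the center of $M$, the only fixed point of the map $\xi\mapsto v\sigma(\xi)-\eta_0$. By (a) this map preserves the alcove given by $0<\langle\alpha,\xi\rangle<1$ for $\alpha\in\Phi_M\cap\Phi^+$. So it fixes the barycenter, and $\xi_0$ lies in the alcove.

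The vector $\xi:=\xi_0+\lambda$ solves $(v\sigma-1)\xi=\eta-\nu$. Modulo the center of $M$ it depends only on $\eta$, and $\langle\alpha,\xi\rangle\notin\bbZ$ for all $\alpha\in\Phi_M$. Hence there is a unique $\epsilon\in W_M$ such that $\epsilon^{-1}\xi$ is $M$-dominant. We put
\[
  x_\eta:=\dot\epsilon^{-1}p^\eta\dot v\,\sigma(\dot\epsilon).
\]
If $\eta\in\calE$ and $y,y'$ are as in the introduction, then $x_\eta=\dot yp^\mu(\dot y')^{-1}$ for a suitable lift $\dot y'$.
\end{construction}

\begin{lemma}\label{BorelLem}
Let $\eta\in\calE$, and let $h_1,h_2\in K$ have reductions in $B$. The type of $h_1x_\eta\sigma(h_2)$ depends only on $\beta:=\bar h_2\bar h_1$. The set of $\beta\in B$ which give the type $w$ has codimension $\delta(\bfs_\eta,w)$ in $B$. In particular, a general $\beta$ gives the type $w_\eta$.
\end{lemma}

\begin{proof}
Put $\dot r:=\sigma^{-1}(\dot y')^{-1}$ and $\dot r':=\dot y\dot z^{-1}$. By Definition \ref{TypeDef} the type is $w$ if and only if $\dot r\beta\dot r'\in O^w$.

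By \ref{DimPrep}, the number $\delta(\bfs_\eta,w)$ is the codimension of the preimage of $O^w$ in $BrB\times Br'B$. It is therefore also the codimension in $B^3$ of
\[
  \{(b_1,\beta,b_2)\mid b_1\dot r\beta\dot r'b_2\in O^w\},
\]
as one sees by pulling back both sets to $B^4$. Let $m_1\in M_P$ and $m_2\in M_Q$ be the Levi components of $b_1$ and $b_2$, and put $m:=m_2\psi(m_1)\in B\cap M_Q$. The pair $(b_1^{-1},m^{-1}b_2)$ lies in $E$, and it moves $b_1\dot r\beta\dot r'b_2$ to
\[
  \dot r\beta\dot r'm=\dot r\beta'\dot r',\qquad \beta':=\beta\,\dot r'm(\dot r')^{-1}.
\]
By \eqref{BorelEq} the element $\dot r'm(\dot r')^{-1}$ lies in $\dot y(B\cap M_\mu)\dot y^{-1}$. This group is contained in $B$, because $y$ is the shortest element which sends $\mu$ to $y\mu$. So $(b_1,\beta,b_2)\mapsto\beta'$ is a map $B^3\to B$ whose fibers are isomorphic to $B^2$, and the claim on the codimension follows. The last claim is Corollary \ref{GenericCor}.
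\end{proof}

The Iwasawa decomposition for $G$ and the Iwahori-Bruhat decomposition for $M$ give
\begin{equation}\label{IwasawaEq}
  G(L)=\bigsqcup_{\lambda\in X_*(T)}N(L)I_M\,p^\lambda K.
\end{equation}
The same holds with $I_M$ replaced by any of its conjugates under the normalizer of $T$ in $M(L)$. We define the \emph{pieces} of $X$ as
\[
  X^\lambda:=X\cap\big(N(L)I_M\,p^\lambda K/K\big).
\]
The Iwasawa projection $G(L)/K\to M(L)/M(\calO)$ takes bounded sets to bounded sets, so a bounded subset of $X$ meets only finitely many pieces.

\begin{proposition}\label{PieceProp}
Let $\lambda\in X_*(T)$ and $\eta=\eta(\lambda)$. If $\eta\notin W\mu$, then $X^\lambda$ is empty. If $\eta\in W\mu$, then every bounded subset of $X^\lambda$ is contained in a locally closed perfect subvariety $Y\subseteq X^\lambda$ such that:
\begin{enumerate}[(i)]
\item $Y$ is nonempty and of pure dimension $d(\eta)$,
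\item for each $w\in\JW$ the points of type $w$ have codimension $\delta(\bfs_\eta,w)$ in $Y$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{GroupSec} and first draw the conclusions.

\subsection{Generic types and dimensions}

\begin{theorem}[cf.\ Thm.\ \ref{MainThm1}]\label{CompThm}
Let $Z$ be an irreducible component of $X$. There is a unique $\lambda$ such that $X^\lambda$ contains a dense open subset of $Z$. For $\eta=\eta(\lambda)$ we have $\dim Z=d(\eta)$, and the generic type of $Z$ is $w_\eta$. Every $\eta\in\calE$ at which $d$ is maximal arises in this way.
\end{theorem}

\begin{proof}
A nonempty quasi-compact open subset of $Z$ is bounded. It is therefore covered by finitely many varieties $Y$ as in Proposition \ref{PieceProp}, and one of them contains a dense open subset of $Z$. The pieces are disjoint, so $\lambda$ is unique. As $Z$ is a component of $X$, it is the closure of a component of $Y$, and so $\dim Z=d(\eta)$. By Proposition \ref{PieceProp}(ii) and Corollary \ref{GenericCor}, the points of $Y$ whose type is not $w_\eta$ form a set of dimension less than $d(\eta)$. Hence the generic type of $Z$ is $w_\eta$.

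Conversely, let $\eta=\eta(\lambda)\in\calE$ with $d(\eta)$ maximal. By the above $\dim X\le d(\eta)$. So for any $Y\subseteq X^\lambda$ as in the proposition, the closure of a component of $Y$ is a component of $X$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MainThm1} and \ref{MainThm2}]
By Corollary \ref{ProductCor} the scheme $X$ is equidimensional. So the weights which occur in Theorem \ref{CompThm} are exactly those at which $d$ is maximal, and the same corollary transfers the result to $\calN^b$. This proves Theorem \ref{MainThm1}.

Every quasi-compact open subset of $X$ is covered by finitely many varieties $Y$. Hence the locus of type $w$ in $X$ has dimension $\max_{\eta\in\calE}(d(\eta)-\delta(\bfs_\eta,w))$. Theorem \ref{MainThm2} now follows from the last statement of Corollary \ref{ProductCor}.
\end{proof}

\begin{example}\label{UnramEx}
Suppose that $M=T$. Then $v=\epsilon=1$, $y'=y$ and $x_\eta=p^\eta$. As $\rho$ is fixed by $\sigma$, we have $d(\eta)=\langle\rho,\mu-\nu\rangle$ for all $\eta\in\calE$.

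For a Hilbert modular variety of dimension $g$ at an inert prime we have $W=\{1,s\}^{\bbZ/g}$ with $\sigma(y)_i=y_{i-1}$, and $J=\emptyset$. Thus $w_\eta=\sigma^{-1}(y)*(yw_0)$, and the $i$-th entry of $w_\eta$ is trivial exactly if $(y_i,y_{i+1})=(s,1)$. The partial Hasse invariants which vanish on a component therefore correspond to the cyclic descents of the word $y$; compare the cycles constructed in \cite{TX}.
\end{example}

\subsection{Unitary Shimura varieties}

Let $G$ be as in Theorem \ref{MainThm3}. We write $[j]=\{1,\dots,j\}$ and $i^*=n+1-i$. The Dieudonn\'e module attached to $g\in Kp^\mu K$ is $D=D_0\oplus D_1$ with $F=g\sigma$. Here $D_0$ and $D_1$ have bases $e_1,\dots,e_n$ and $f_1,\dots,f_n$, and $\sigma$ interchanges $e_i$ and $f_i$. The group $G_\calO$ consists of the similitudes of the pairing between $D_0$ and $D_1$ for which $(f_{i^*})$ is the dual basis of $(e_i)$. We take $T$ diagonal and $B$ upper triangular. The weights $\eta\in W\mu$ correspond to the subsets $A\subseteq[n]$ with $m$ elements: $p^\eta$ multiplies $e_i$ by $p$ for $i\in A$, multiplies $f_i$ by $p$ for $i^*\notin A$, and fixes the other basis vectors.

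The $a$-number is the dimension of $\ker F\cap\operatorname{im}F$ in $D/pD$. The following formula applies to every Newton stratum.

\begin{proposition}\label{aProp}
Let $\eta\in\calE$. The kernel and the image of $x_\eta\sigma$ on $D/pD$ are spanned by basis vectors. Let $C_i$ and $C_i'$ be the sets of indices of those which lie in $D_i/pD_i$. Then the $a$-number on $\calS^{w_\eta}$ equals
\[
  \sum_{i=0,1}\ \max_{0\le j\le n}\big(|C_i\cap[j]|+|C_i'\cap[j]|-j\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{BorelLem} we may take $F=hx_\eta\sigma$, where $\beta=\bar h$ is a general element of $B$. The factor $h$ leaves the kernel unchanged and moves the image by $\beta$. On $D_i/pD_i$ the element $\beta$ is a general upper triangular matrix, and the contribution of this summand is $|C_i'|$ minus the rank of the submatrix with rows outside $C_i$ and columns in $C_i'$.

By K\"onig's theorem this rank is the least number of rows and columns which cover all nonzero entries. If $j$ is the last column of the submatrix which is not used (or $j=0$ if all are used), then a cover contains all its rows up to $j$ and all its columns beyond $j$. Conversely, these form a cover for any $j$. So the rank is $\min_j\big(j-|C_i\cap[j]|+|C_i'\setminus[j]|\big)$.
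\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm3}]
For $A\subseteq[n]$ consider the path $S_j:=2|A\cap[j]|-j$, $0\le j\le n$, and its amplitude $\amp(A):=\max_jS_j-\min_jS_j$. We write a cocharacter as $(\lambda_1,\dots,\lambda_n;t)$, where the $\lambda_i$ are its weights on the $e_i$ and $t$ is the exponent of its similitude factor. Then $\sigma(\lambda)_i=t-\lambda_{i^*}$. So the image of $\sigma-1$ consists of the vectors with $t=0$ which are symmetric under $i\mapsto i^*$.

Suppose first that $m(n-m)$ is even. Then symmetric sets $A=A^*$ with $m$ elements exist, and they give supersingular elements $p^\eta$. We may take $M=T$, and $\calE$ is the set of all these $A$. By Example \ref{UnramEx} each of them contributes. We have $C_1=C_1'=A$ and $C_0=C_0'=[n]\setminus A$. So the generic $a$-numbers are the integers $\amp(A)$.

Now suppose that $n=2l$ and that $m$ is odd. Let $M$ be the standard Levi subgroup whose Weyl group is generated by the transposition $v=(l,l+1)$. Let $\eta_0$ correspond to the union of $\{l+1\}$ with a symmetric set of $m-1$ outer indices, by which we mean indices other than $l$ and $l+1$. Then $\tau=p^{\eta_0}\dot v$ is supersingular and satisfies (a)--(c). The image of $v\sigma-1$ consists of the vectors with $t=0$ which are symmetric in the outer indices and whose two middle entries have the same parity. So $\calE$ consists of the sets $A\cup\{l+1\}$ and $A\cup\{l\}$, where $A$ is a symmetric set of $m-1$ outer indices. For these two sets $\xi_l-\xi_{l+1}$ equals $1/2$ and $-1/2$, so $\epsilon=1$ and $\epsilon=v$, respectively. In both cases $\epsilon^{-1}\eta$ corresponds to $A\cup\{l+1\}$, and $x_\eta$ has image $v$ in $W$. The function $d$ is constant because $\rho$ vanishes on symmetric vectors. Further $C_1=C_1'=A\cup\{l\}$ and $C_0=C_0'=[n]\setminus(A\cup\{l+1\})$. Regard $A$ as a symmetric subset of $[n-2]$. Its path is symmetric about its midpoint, so Proposition \ref{aProp} gives the $a$-number $\max\{\amp(A),2\}$.

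It remains to find the amplitudes of the symmetric subsets of $[n']$ with $m'$ elements, where $(n',m')$ is $(n,m)$ in the first case and $(n-2,m-1)$ in the second. Put
\[
  e:=n-2m=n'-2m',\qquad q:=\lfloor m/2\rfloor=\lfloor m'/2\rfloor,\qquad j_0:=\lfloor n'/2\rfloor.
\]
Then $0\le j_0-2q\le e$. A symmetric path is determined by its first $j_0$ steps, of which exactly $q$ go up, and it satisfies $S_{n'-j}=-e-S_j$. Hence its amplitude is $e+2h$ with $h=\max_jS_j$. For $j\le j_0$ we have $S_j\le q$ and $S_{n'-j}\le-e+j_0-q\le q$, so that $0\le h\le q$.

Conversely let $0\le h\le q$ with $e+2h>0$. Begin the path with $h$ steps up, $h$ steps down, $q-h$ pairs (down, up), and $j_0-2q$ steps down. This part stays in the interval $[-e-h,h]$ and attains $h$, so the amplitude is $e+2h$. Finally suppose that $e=0$. In the first case the amplitude $0$ is impossible, and $q\ge1$ gives the value $2$. In the second case the value $2$ comes from $h=1$ if $q\ge1$, and from the empty path if $q=0$.
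\end{proof}

\section{The pieces for unramified reductive groups}\label{GroupSec}

We now prove Proposition \ref{PieceProp}. No Shimura variety is involved here: $(G,\mu)$ is any pair as in \ref{GroupPrep} and \ref{ZipPrep}, and $p=2$ is allowed.

\begin{notation}
Fix $\lambda\in X_*(T)$, and let $\eta$, $\xi$, $\epsilon$ and $x:=x_\eta$ be as in Construction \ref{EtaConstr}. Put
\[
  \eta':=\epsilon^{-1}\eta,\qquad \xi':=\epsilon^{-1}\xi,\qquad v':=\epsilon^{-1}v\sigma(\epsilon).
\]
Then $x=p^{\eta'}\dot v'$ for a suitable lift, and
\begin{equation}\label{AxisEq}
  \eta'+\xi'=v'\sigma(\xi')+\nu.
\end{equation}
Let $g_0:=p^\lambda\dot\epsilon$, so that $x=g_0^{-1}\tau\sigma(g_0)$. We define
\[
  I':=g_0^{-1}I_Mg_0,\qquad \calI:=N(L)I',\qquad H:=\calI\cap K,\qquad \phi(h):=x\sigma(h)x^{-1}.
\]
Property (a) gives $\phi(\calI)=\calI$. The map $h\mapsto g_0hK$ identifies $\calI/H$ with $N(L)I_Mp^\lambda K/K$, and
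\begin{equation}\label{LangEq}
  (g_0h)^{-1}\tau\sigma(g_0h)=h^{-1}\phi(h)\,x.
\end{equation}
\end{notation}

\begin{lemma}\label{HLem}
The image of $H$ in $G(k)$ is $B$.
\end{lemma}

\begin{proof}
We have $H=N(\calO)(I'\cap K)$. The group $I'$ is generated by $T(\calO)$ and the groups $U_\alpha(p^n\calO)$ with $\alpha\in\Phi_M$ and $n+\langle\alpha,\xi'\rangle\ge0$. It has the Iwahori decomposition $I'=I'_-T(\calO)I'_+$ into negative and positive root groups. Since $\xi'$ is strictly $M$-dominant, $I'_-$ is contained in $K_1$, and $I'_+$ contains $U_\alpha(\calO)$ for all positive $\alpha\in\Phi_M$. Hence $I'\cap K=I'_-T(\calO)(I'_+\cap K)$, and this group has image $B\cap M$.
\end{proof}

\begin{lemma}\label{CosetLem}
The set $\calI x\cap Kp^\mu K$ is empty if $\eta\notin W\mu$. If $\eta\in W\mu$, it equals $Hx\sigma(H)=H\phi(H)x$.
\end{lemma}

\begin{proof}
Because $\mu$ is minuscule, $K_1$ acts trivially on $Kp^\mu K/K$, and this set is a flag variety of $G(k)$. By Lemma \ref{HLem} and the Bruhat decomposition,
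\[
  Kp^\mu K=\bigcup_{\theta\in W\mu}Hp^\theta K.
\]
Let $h\in\calI$ with $hx\in Hp^\theta K$. Since $hx\in\calI p^{\eta'}K$, the decomposition \eqref{IwasawaEq} for $I'$ forces $\theta=\eta'$. So $\eta\in W\mu$, and $hx=h_1xg$ with $h_1\in H$ and $g\in K$. Then
\[
  g\in K\cap x^{-1}\calI x=K\cap\sigma(\calI)=\sigma(H).
\]
The opposite inclusion is clear if $\eta\in W\mu$.
\end{proof}

In view of \eqref{LangEq} this proves the first assertion of Proposition \ref{PieceProp}. Assume from now on that $\eta\in W\mu$. Then
\begin{equation}\label{PieceEq}
  X^\lambda\cong\{h\in\calI\mid h^{-1}\phi(h)\in H\phi(H)\}/H.
\end{equation}
We approximate the right hand side by groups of finite dimension.

\begin{construction}
Let $\chi$ be the sum of the coroots of the roots in $\Phi_N$. It is fixed by $\sigma$, central in $M$, and positive on $\Phi_N$. For a large irrational number $t$ put $\xi_t:=\xi'+t\chi$. Then $\langle\alpha,\xi_t\rangle\notin\bbZ$ for all $\alpha\in\Phi$. Call $n+\langle\alpha,\xi_t\rangle$ the \emph{level} of the group $U_\alpha(p^n\calO)$.

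For real $j\ge0$ let $\Gamma_j$ be generated by the groups $U_\alpha(p^n\calO)$ of level at least $j$ with $\alpha\in\Phi_M\cup\Phi_N$, and by the kernel of $T(\calO)\to T(\calO/p^{\lceil j\rceil})$. These are the intersections of $(MN)(L)$ with the Moy-Prasad subgroups at $\xi_t$. They are normal in $\Gamma:=\Gamma_0\subseteq\calI$. The top graded piece is $T(k)$, and the other graded pieces are finite dimensional $k$-vector spaces on which $\Gamma$ acts linearly.

Each bounded subset of $\calI$ lies in $\Gamma$ once $t$ is large. Given a bounded subset of $X^\lambda$, we choose $t$ such that $H\subseteq\Gamma$ and such that the subset is contained in
\[
  Y:=X\cap(g_0\Gamma K/K)\subseteq X^\lambda.
\]
This is a locally closed perfect subvariety, since $g_0\Gamma K/K$ is an orbit of a bounded group.
\end{construction}

The map $\phi$ sends $U_\alpha(p^n\calO)$ to $U_{\alpha'}(p^{n+\langle\alpha',\eta'\rangle}\calO)$, where $\alpha'=v'\sigma(\alpha)$. Equation \eqref{AxisEq} also holds for $\xi_t$ in place of $\xi'$, so the level of this group is
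\[
  n+\langle\alpha',\eta'+\xi_t\rangle=n+\langle\alpha,\xi_t\rangle+\langle\alpha',\nu\rangle.
\]
As $\nu$ is dominant and central in $M$, the last term is nonnegative for $\alpha\in\Phi_M\cup\Phi_N$. Thus $\phi(\Gamma_j)\subseteq\Gamma_j$ for all $j$.

Choose $j$ so large that $\Gamma_j\subseteq K_1$, and hence $\Gamma_j\subseteq H$. Then $\widetilde\Gamma:=\Gamma/\Gamma_j$ is a connected perfect algebraic group with an endomorphism $\phi$ and a closed subgroup $\widetilde H:=H/\Gamma_j$.

\begin{lemma}\label{LangLem}
The map $\calL\colon\widetilde\Gamma\to\widetilde\Gamma$, $h\mapsto h^{-1}\phi(h)$, is finite, \'etale and surjective.
\end{lemma}

\begin{proof}
Let $\widetilde\Gamma$ act on itself from the right by $u\cdot h=h^{-1}u\phi(h)$. The stabilizer of $u$ is the group of fixed points of $h\mapsto u\phi(h)u^{-1}$. This endomorphism preserves the filtration. It induces $v'\sigma$ on $T(k)$ and a $\sigma$-linear map on each of the other graded pieces. All these maps have finitely many fixed points, so the stabilizer is finite. Every orbit is therefore open, and since $\widetilde\Gamma$ is connected there is only one. So $\calL$, the orbit map of $1$, is the quotient by a finite subgroup.
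\end{proof}

\begin{proof}[Proof of Proposition \ref{PieceProp}]
Put $\Delta:=\widetilde H\phi(\widetilde H)\subseteq\widetilde\Gamma$. It is an orbit of $\widetilde H\times\widetilde H$, so it is locally closed and equidimensional. By \eqref{PieceEq} we have
\[
  Y\cong\calL^{-1}(\Delta)/\widetilde H.
\]
Lemma \ref{LangLem} shows that $Y$ is nonempty and of pure dimension $\dim\Delta-\dim\widetilde H$. This number is the dimension of $\phi(\widetilde H)/(\phi(\widetilde H)\cap\widetilde H)$, which is the orbit $\phi(H)K/K$. Left translation by $x^{-1}$ identifies this orbit with
\[
  \sigma(H)x^{-1}K/K=\sigma(H)\,p^{-y'\mu}K/K.
\]
By Lemma \ref{HLem} this is a $B$-orbit in the flag variety $Kp^{-\mu}K/K$. Its dimension is
\[
  \#\{\alpha\in\Phi^+\mid\langle\alpha,y'\mu\rangle=-1\}=\langle\rho,\mu-y'\mu\rangle=d(\eta),
\]
which proves (i).

For $u\in H\phi(H)$ the type of $ux$ depends only on the image of $u$ in $\Delta$, because $\Gamma_j\subseteq K_1$. Let $\Delta_w\subseteq\Delta$ be the subset where this type is $w$. By \eqref{LangEq}, the locus of type $w$ in $Y$ is $\calL^{-1}(\Delta_w)/\widetilde H$. Its codimension in $Y$ is thus the codimension of $\Delta_w$ in $\Delta$. Now consider the two maps
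\[
  \Delta\longleftarrow\widetilde H\times\widetilde H\longrightarrow B
\]
which send $(h_1,h_2)$ to $h_1\phi(h_2)$ and to $\bar h_2\bar h_1$. Both are surjective, the second by Lemma \ref{HLem}, and each has fibers of constant dimension. We have $h_1\phi(h_2)x=h_1x\sigma(h_2)$. So the preimage of $\Delta_w$ under the first map is the preimage under the second map of the subset of $B$ described in Lemma \ref{BorelLem}. By that lemma and \ref{DimPrep}, the codimension of $\Delta_w$ in $\Delta$ is $\delta(\bfs_\eta,w)$. This proves (ii).
\end{proof}

\end{document}
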